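\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[scale=0.7,centering]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\erre}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\tr}{\mathop{\mathrm{Tr}}\nolimits}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\title{Variational inequalities in Hilbert spaces with measures:\\
  a short proof of the Barbu--Marinelli theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the two existence theorems of Barbu and
  Marinelli for the obstacle problem associated with a positivity
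  preserving semigroup on an $L^2$ space. Both the $m$-accretivity
  theorem for a fixed obstacle and the well-posedness theorem for a
  time-dependent obstacle are instances of one stationary lemma, which
  is proved by the contraction principle, a pointwise inequality and
  weak compactness. The theory of maximal monotone operators and of
  nonlinear semigroups is not used. As an application, we identify the
  solution with the value function of an optimal stopping problem.
\end{abstract}

\section{Introduction}
The purpose of this note is to simplify the existence theory of Barbu
and Marinelli \cite{BM} for the variational inequality
\begin{equation}
  \label{eq:vi}
  \frac{d\varphi}{dt}(t)+N\varphi(t)+\mathcal{N}_{g(t)}(\varphi(t))\ni f(t),
  \qquad \varphi(0)=\varphi_0.
\end{equation}
Here $-N$ generates a positivity preserving semigroup on $L^2(H,\mu)$
and $\mathcal{N}_g$ is the normal cone to the set of functions lying
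above $g$. The typical example is the transition semigroup of a
possibly degenerate or infinite dimensional diffusion with an excessive
measure $\mu$, and then (\ref{eq:vi}) governs an optimal stopping
problem. This setting goes back to Zabczyk \cite{Z}. In \cite{BM} the
obstacle may depend on time and need not lie in the domain of $N$:
only the positive part of $Ng$ is controlled, as is natural for the
payoffs of American options.

The main results of \cite{BM} are its Theorem 2.1, according to which
$N+\mathcal{N}_g$ is $\omega$-$m$-accretive, and its Theorem 2.8,
according to which (\ref{eq:vi}) is well posed in the mild sense (we
use the numbering of the arXiv version). The first is proved there by
solving a regularized inclusion with the perturbation theory of maximal
monotone operators, estimating its terms, and showing that the
solutions form a Cauchy family. The second requires the first, a
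smoothing of the data, the existence theorem for strong solutions of
nonlinear Cauchy problems, a chain rule, and another round of estimates
and limits.

We prove both theorems in full from the linear theory of semigroups.
The only a priori estimate is the following: if $J$ is positivity
preserving and $u=J(u\vee G)$, then $u\geq JG$, and so
$(G-u)^+\leq(G-JG)^+$. The parabolic problem needs no further analysis,
because it is the stationary problem for the space-time semigroup. The
gap between the initial datum and the obstacle becomes a source
concentrated near $t=0$, which is large but has the sign that a
one-sided hypothesis ignores. Dependence on the data follows from an
invariant set of the same fixed point map, so that no solution of a
nonlinear problem is ever differentiated in time.

The devices themselves are classical. The equation $u=J(u\vee G)$ is
the penalized equation of Bensoussan and Lions \cite{BL} in the
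semigroup form of Robin \cite{R} and Bensoussan \cite{B}, and bounding
the penalty through the resolvent is standard in that theory for
regular obstacles and the supremum norm. For later developments see
Palczewski and Stettner \cite{PS} and, for diffusions in Hilbert
spaces, Bolli and Ferrari \cite{BF}, who work with weighted supremum
norms and locally Lipschitz data. Treating the time derivative as the
generator of a semigroup goes back to Lions and Stampacchia \cite{LS}.
Parabolic least supersolutions were constructed by penalization by
Mignot and Puel \cite{MP}, and by Stannat \cite{S} for generalized
Dirichlet forms. The weak limit is identified by the usual monotonicity
argument, which appears in \cite{BM} as a convexity argument. Our
contribution is the formulation of Lemma \ref{lem:main}, which lets
these devices work under the one-sided $L^2$ hypothesis, and the
reduction of both theorems to it.

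Section \ref{sec:ex} contains the complete proof of the two theorems.
Section \ref{sec:os}, which is not needed for them, treats optimal
stopping.

\section{Abstract existence results}
\label{sec:ex}
We begin with the notation. The norm and the scalar product of a
Hilbert space $E$ are written $|\cdot|_E$ and $\ip{\cdot}{\cdot}_E$.
In an $L^2$ space, inequalities hold almost everywhere, and $|u|$,
$u^\pm$ and $u\vee v=\max(u,v)$ are taken pointwise. Inequalities are
preserved under weak limits, since the cone of nonnegative functions
is closed and convex.

Let $\mu$ be a probability measure on a Hilbert space $H$ and set
$\H=L^2(H,\mu)$. Throughout this section $P_t$ is a positivity
preserving, strongly continuous semigroup on $\H$ with generator $-N$,
and $|P_t\phi|_\H\leq e^{\omega t}|\phi|_\H$ for some $\omega\in\erre$.
Thus $N+\omega I$ is accretive. For $g\in\H$ and small $\lambda>0$ we
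put
\[
g_\lambda=(I+\lambda N)^{-1}g, \qquad N_\lambda g=Ng_\lambda .
\]
The normal cone $\mathcal{N}_g$ to $\K_g=\{\phi\in\H:\ \phi\geq g\}$ is
described by
\begin{equation}
  \label{eq:cone}
  \eta\in\mathcal{N}_g(\phi)
  \quad\Longleftrightarrow\quad
  \eta\leq0,\quad \phi\geq g,\quad \ip{\eta}{\phi-g}_\H=0.
\end{equation}
A multivalued operator $B$ is $\omega$-$m$-accretive if $B+\omega I$ is
accretive and $\alpha I+B$ is onto for every $\alpha>\omega$.

The next lemma will be applied to two different semigroups $S_r$. We
call $w$ \emph{supermedian} if $S_rw\leq w$ for all $r\geq0$.

\begin{lemma}\label{lem:main}
  Let $S_r$ be a positivity preserving, strongly continuous semigroup
  on a space $E=L^2(\nu)$, with $\|S_r\|\leq e^{-\delta r}$ for some
  $\delta>0$, and let $Vy=\int_0^\infty S_ry\,dr$. Suppose that
  $G,h_n\in E$ satisfy
  \begin{equation}
    \label{eq:G}
    Vh_n\to G \ \text{ in } E, \qquad \sup_n|h_n^+|_E<\infty.
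  \end{equation}
  Then there is exactly one $\xi\in E$ such that
  \begin{equation}
    \label{eq:cp}
    \xi\geq0,\qquad V\xi\geq G,\qquad \ip{\xi}{V\xi-G}_E=0.
  \end{equation}
  Moreover, $V\xi\leq w$ for every supermedian $w\geq G$.
\end{lemma}
\begin{proof}
  Let $-A$ be the generator of $S_r$. Then $V=A^{-1}$ and
  $\ip{y}{Vy}_E\geq\delta|Vy|_E^2$. For $\lambda>0$ the resolvent
  \[
  J_\lambda=(I+\lambda A)^{-1}
  =\frac1\lambda\int_0^\infty e^{-r/\lambda}S_r\,dr
  \]
  preserves positivity and has norm at most $(1+\lambda\delta)^{-1}<1$.
  Let $h\geq0$ be the weak limit of a subsequence of $h_n^+$. Since
  $(I-J_\lambda)Vh_n=\lambda J_\lambda h_n\leq\lambda J_\lambda h_n^+$,
  we have
  \begin{equation}
    \label{eq:sub}
    G-J_\lambda G\leq\lambda J_\lambda h.
  \end{equation}

  The map $u\mapsto J_\lambda(u\vee G)$ is a strict contraction of $E$.
  Let $u_\lambda\in D(A)$ be its fixed point and let
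  $\xi_\lambda=Au_\lambda$, so that
  $u_\lambda+\lambda\xi_\lambda=u_\lambda\vee G$. As
  $u_\lambda\geq J_\lambda G$,
  \begin{equation}
    \label{eq:key}
    0\leq\xi_\lambda=\frac1\lambda(G-u_\lambda)^+
    \leq\frac1\lambda(G-J_\lambda G)^+\leq J_\lambda h.
  \end{equation}
  Hence $|\xi_\lambda|_E\leq|h|_E$, and $\xi_\lambda$ converges weakly
  to some $\xi\geq0$ along a sequence $\lambda\to0$. From
  $V\xi_\lambda+\lambda\xi_\lambda\geq G$ we get $V\xi\geq G$.
  Furthermore $\xi_\lambda$ vanishes where $V\xi_\lambda>G$, so
  $\ip{\xi_\lambda}{V\xi_\lambda}_E\leq\ip{\xi_\lambda}{G}_E$ and
  \[
  0\leq\ip{\xi_\lambda-\xi}{V(\xi_\lambda-\xi)}_E
  \leq\ip{\xi_\lambda}{G-V\xi}_E-\ip{\xi}{V(\xi_\lambda-\xi)}_E
  \longrightarrow\ip{\xi}{G-V\xi}_E\leq0.
  \]
  This proves (\ref{eq:cp}). If $\zeta$ is another solution, then
  \[
  \delta|V(\xi-\zeta)|_E^2\leq\ip{\xi-\zeta}{V(\xi-\zeta)}_E
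  =-\ip{\xi}{V\zeta-G}_E-\ip{\zeta}{V\xi-G}_E\leq0,
  \]
  and $\zeta=\xi$ because $V$ is injective. Finally, if $w\geq G$ is
  supermedian, then $J_\lambda w\leq w$, so the contraction maps the
  closed set $\{u\in E:\ u\leq w\}$ into itself. Therefore
  $u_\lambda\leq w$, and $V\xi\leq w$ in the limit.
\end{proof}

We can now prove Theorem 2.1 of \cite{BM}. The bound on
$(N_\lambda g)^+$, assumed there for all $\lambda\in(0,1/\omega)$, is
needed only along a sequence.

\begin{thm}\label{thm:stat}
  Let $g\in\H$ satisfy
  $\liminf_{\lambda\to0}|(N_\lambda g)^+|_\H<\infty$. Then
  $N+\mathcal{N}_g$, defined on $D(N)\cap\K_g$, is
  $\omega$-$m$-accretive.
\end{thm}
\begin{proof}
  The operators $N+\omega I$ and $\mathcal{N}_g$ are accretive, hence so
  is their sum. Given $\alpha>\omega$ and $f\in\H$, take $E=\H$ and
  $S_r=e^{-\alpha r}P_r$, so that $V=(\alpha I+N)^{-1}$, and set
  \[
  G=g-Vf,\qquad h_\lambda=\alpha g_\lambda+N_\lambda g-f.
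  \]
  Then $Vh_\lambda=g_\lambda-Vf\to G$, and $h_\lambda^+$ is bounded
  along a sequence $\lambda\to0$. Let $\xi$ be given by Lemma
  \ref{lem:main} and $\varphi=V(f+\xi)\in D(N)$. We have
  $\alpha\varphi+N\varphi-\xi=f$, and $-\xi\in\mathcal{N}_g(\varphi)$ by
  (\ref{eq:cone}), because $\varphi-g=V\xi-G$.
\end{proof}

\begin{rmk}
  Inequality (\ref{eq:sub}) says that $J_\lambda(u+\lambda h)\geq G$
  whenever $u\geq G$. This is an invariance condition of
  Brezis--Stampacchia type \cite{BS}, and from it Theorem
  \ref{thm:stat} could also be obtained by quoting the perturbation
  theory of maximal monotone operators (see \cite{Ba}). The argument
  above takes the place of that theory.
\end{rmk}

\begin{rmk}
  The variant in \cite[Remark 2.4]{BM}, where
  $\lambda^{-1}(g-P_\lambda g)^+$ is assumed bounded, has the same
  proof. One replaces $g_\lambda$ by
  $\lambda^{-1}\int_0^\lambda P_sg\,ds$, whose image under $N$ is
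  $\lambda^{-1}(g-P_\lambda g)$.
\end{rmk}

\subsection{Time-dependent obstacle}
Let now $g$ be a function of time such that
\begin{equation}
  \label{eq:gt}
  g\in W^{1,2}([0,T],\H),\qquad
  \liminf_{\lambda\to0}\int_0^T|(N_\lambda g(t))^+|_\H^2\,dt<\infty.
\end{equation}
In \cite{BM} it is assumed that $g\in W^{1,\infty}([0,T],\H)$ and that
the integral is bounded in $\lambda$, which implies (\ref{eq:gt}). The
notion of solution is the same as there.

\begin{defi}
  We call $\varphi\in C([0,T],\H)$ a mild solution of (\ref{eq:vi}) if
  there is $\eta\in L^2([0,T],\H)$ such that $\varphi(t)\geq g(t)$ and
  $\eta(t)\in\mathcal{N}_{g(t)}(\varphi(t))$ for almost every $t$, and
  \[
  \varphi(t)=P_t\varphi_0+\int_0^tP_{t-s}\big(f(s)-\eta(s)\big)\,ds
  \qquad\forall t\in[0,T].
  \]
\end{defi}

The following result is Theorem 2.8 of \cite{BM}, with the Lipschitz
estimate in a sharper, pointwise form.

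\begin{thm}\label{thm:par}
  Assume (\ref{eq:gt}). For every $\varphi_0\in\H$ with
  $\varphi_0\geq g(0)$ and every $f\in L^2([0,T],\H)$, problem
  (\ref{eq:vi}) has exactly one mild solution $\varphi$. If
  $\tilde\varphi$ is the solution with data
  $(\tilde\varphi_0,\tilde f)$, then
  \begin{equation}
    \label{eq:comp}
    \varphi(t)-\tilde\varphi(t)\leq P_t(\varphi_0-\tilde\varphi_0)^+
    +\int_0^tP_{t-s}\big(f(s)-\tilde f(s)\big)^+ds
    \qquad\forall t\in[0,T].
  \end{equation}
  In particular, $\varphi\in C([0,T],\H)$ is a Lipschitz function of
  $(\varphi_0,f)\in\H\times L^2([0,T],\H)$.
\end{thm}
\begin{proof}
  Fix $\alpha>\omega$ and let
  $E=L^2([0,T]\times H,\,e^{-2\alpha t}dt\otimes\mu)$, which is
  $L^2([0,T],\H)$ with an equivalent norm. Define
  \[
  (S_ry)(t)=P_r\,y(t-r)\ \text{ for } t\geq r,\qquad
  (S_ry)(t)=0\ \text{ for } t<r.
  \]
  This semigroup is positivity preserving and strongly continuous, as
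  are $P_r$ and the translations. It satisfies
  $\|S_r\|\leq e^{-(\alpha-\omega)r}$, and
  $(Vy)(t)=\int_0^tP_{t-s}y(s)\,ds$. For $a\in\H$ write $Pa$ for the
  function $t\mapsto P_ta$. Both $Pa$ and $Vy$ belong to $C([0,T],\H)$.
  Set
  \[
  G=g-P\varphi_0-Vf.
  \]
  By (\ref{eq:cone}), the mild solutions are precisely the functions
  $\varphi=P\varphi_0+V(f+\xi)$ where $\xi=-\eta$ solves (\ref{eq:cp}).
  For existence and uniqueness it is thus enough to check (\ref{eq:G}).

  Since $g_\lambda\in W^{1,2}([0,T],D(N))$, the variation of constants
  formula gives $V(g_\lambda'+N_\lambda g)=g_\lambda-Pg_\lambda(0)$. Put
  $a=\varphi_0-g(0)\geq0$ and
  \[
  h_\lambda=g_\lambda'+N_\lambda g-f
  -\lambda^{-1}\mathbf{1}_{[0,\lambda]}\,Pa .
  \]
  Then $h_\lambda^+\leq|(I+\lambda N)^{-1}g'|+(N_\lambda g)^++|f|$,
  which by (\ref{eq:gt}) is bounded in $E$ along a sequence
  $\lambda\to0$. Moreover
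  \[
  (Vh_\lambda)(t)=g_\lambda(t)-P_tg_\lambda(0)-(Vf)(t)
  -\min(t/\lambda,1)\,P_ta,
  \]
  so $Vh_\lambda\to g-Pg(0)-Vf-Pa=G$ in $E$ by dominated convergence.
  Hence Lemma \ref{lem:main} applies.

  To prove (\ref{eq:comp}), let $\tilde G$, $\tilde\xi$ correspond to
  the second pair of data, and set
  \[
  d_\pm=P(\varphi_0-\tilde\varphi_0)^\pm+V(f-\tilde f)^\pm\geq0.
  \]
  If $\phi\in\H$ and $y\in E$ are nonnegative, then $P\phi$ and $Vy$ are
  supermedian, because $S_rP\phi=\mathbf{1}_{[r,T]}P\phi$ and
  $S_rVy=\int_r^\infty S_sy\,ds$. So $V\tilde\xi+d_-$ is a supermedian
  majorant of $G=\tilde G-d_++d_-$, and the lemma yields
  $V\xi\leq V\tilde\xi+d_-$. Consequently
  \[
  \varphi-\tilde\varphi=d_+-d_-+V\xi-V\tilde\xi\leq d_+
  \]
  for almost every $t$, and by continuity for every $t$. Exchanging the
  two solutions we get $|\varphi-\tilde\varphi|\leq d_++d_-$, whence
  \[
  \sup_{t\in[0,T]}|\varphi(t)-\tilde\varphi(t)|_\H\leq
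  e^{\omega^+T}\Big(|\varphi_0-\tilde\varphi_0|_\H
  +\sqrt{T}\,|f-\tilde f|_{L^2([0,T],\H)}\Big). \qedhere
  \]
\end{proof}

\begin{rmk}
  Letting $\lambda\to0$ in (\ref{eq:key}) gives $0\leq\xi\leq h$. If in
  addition $g\in L^2([0,T],D(N))$, this yields the Lewy--Stampacchia
  inequality $0\leq-\eta\leq(g'+Ng-f)^+$ (cf.\ \cite{LeS}).
\end{rmk}

\section{Variational inequalities and optimal stopping problems}
\label{sec:os}
Let $H$ be separable and let $X$ be a time-homogeneous Markov process
in $H$ with continuous paths, relative to a filtration
$(\mathcal{F}_s)$ satisfying the usual conditions. Assume that $\mu$ is
excessive, that is, for some $\omega>0$ and all Borel $\phi\geq0$,
\begin{equation}
  \label{eq:exc}
  \int_H\E_{t,x}\,\phi(X(s))\,\mu(dx)\leq e^{\omega(s-t)}\int_H\phi\,d\mu,
  \qquad s\geq t.
\end{equation}
Given a bounded Borel function $c\geq0$, put
\[
\psi(t,s)=\int_t^sc(X(r))\,dr,\qquad
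R_t\phi(x)=\E_{0,x}\big[e^{-\psi(0,t)}\phi(X(t))\big].
\]
By Jensen's inequality and (\ref{eq:exc}), $R_t$ is a positivity
preserving semigroup on $\H$ with $\|R_t\|\leq e^{\omega t/2}$. It is
strongly continuous, since $R_t\phi\to\phi$ pointwise and boundedly as
$t\to0$ for $\phi$ in the dense subspace $C_b(H)$. From now on $-N$
denotes its generator. Consider the value function
\[
v(t,x)=\sup_\tau\E_{t,x}\Big[e^{-\psi(t,\tau)}g(\tau,X(\tau))
+\int_t^\tau e^{-\psi(t,s)}f(s,X(s))\,ds\Big],
\]
where $\tau$ runs over the stopping times with values in $[t,T]$, and
the backward problem
\begin{equation}
  \label{eq:back}
  -\frac{du}{dt}+Nu+\mathcal{N}_{g(t)}(u)\ni f,\qquad u(T)=g(T),
\end{equation}
which becomes (\ref{eq:vi}) under $t\mapsto T-t$. The next statement is
the counterpart of \cite[Proposition 3.3]{BM}. It is proved by the
classical martingale verification argument, and does not require the
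law of $X(s)$ to be absolutely continuous with respect to $\mu$.

\begin{prop}\label{prop:os}
  Let $g$ be continuous on $[0,T]\times H$ and satisfy (\ref{eq:gt}),
  and let $f$ be a Borel function in $L^2(dt\otimes\mu)$. Then
  (\ref{eq:back}) has exactly one mild solution $u$, and
  $u(t)=v(t,\cdot)$ $\mu$-a.e.\ for every $t\in[0,T]$.
\end{prop}
\begin{proof}
  Theorem \ref{thm:par} provides $u$ and $\eta$. Choose a Borel version
  $\xi\geq0$ of $-\eta$ and set
  \[
  I_{t,s}=\int_t^se^{-\psi(t,r)}(f+\xi)(r,X(r))\,dr,\qquad
  Z_t=e^{-\psi(t,T)}g(T,X(T))+I_{t,T}.
  \]
  Let $U(t,x)=\E_{t,x}Z_t$ where the integrals involved converge
  absolutely, and $U(t,x)=0$ elsewhere. For each $t$ they do converge
  for $\mu$-a.e.\ $x$, by (\ref{eq:exc}), and $U(t,\cdot)=u(t)$ by the
  definition of mild solution. Hence $U\geq g$ and $\xi(U-g)=0$ outside
  a $dt\otimes\mu$-null Borel set $D$.

  Fix $t$. By (\ref{eq:exc}), for $\mu$-a.e.\ $x$ the integrals
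  defining $U(t,x)$ converge absolutely and
  $\E_{t,x}\int_t^T\mathbf{1}_D(s,X(s))\,ds=0$. Fix such an $x$, and
  define on $[t,T]$
  \[
  Y_s=\E_{t,x}[Z_t\,|\,\mathcal{F}_s]-I_{t,s},\qquad
  \Gamma_s=e^{-\psi(t,s)}g(s,X(s)),
  \]
  with a right-continuous version of the martingale. The Markov
  property gives $Y_s=e^{-\psi(t,s)}U(s,X(s))$ a.s.\ for each $s$. By
  Fubini's theorem, almost surely,
  \begin{equation}
    \label{eq:path}
    Y_s\geq\Gamma_s,\qquad \xi(s,X(s))\,(Y_s-\Gamma_s)=0
    \qquad\text{for a.e. } s\in[t,T].
  \end{equation}
  Right continuity and $Y_T=\Gamma_T$ extend the inequality to all $s$.
  By optional sampling, for every stopping time $\tau$ in $[t,T]$,
  \[
  U(t,x)=\E_{t,x}[Y_\tau+I_{t,\tau}]\geq
  \E_{t,x}\Big[\Gamma_\tau+\int_t^\tau e^{-\psi(t,s)}f(s,X(s))\,ds\Big].
  \]
  The last expectation is defined in $[-\infty,\infty)$, because its
  argument has an integrable majorant. Now
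  $\bar\tau=\inf\{s\geq t:\ Y_s=\Gamma_s\}\leq T$ is a stopping time,
  being the d\'ebut of a progressive set. We have
  $Y_{\bar\tau}=\Gamma_{\bar\tau}$ by right continuity, and
  $\xi(s,X(s))=0$ for a.e.\ $s<\bar\tau$ by (\ref{eq:path}). Thus
  equality holds for $\tau=\bar\tau$, and $U(t,x)=v(t,x)$.
\end{proof}

\begin{rmk}
  Let $X$ solve $dX=b(X)\,ds+\sigma(X)\,dW$, where $W$ has covariance
  $Q$. In \cite{BM} the second condition in (\ref{eq:gt}) is derived
  from a convexity assumption: $g(t)$ is the limit in $\H$ of functions
  $\gamma_n\in C^2_b(H)$, depending on $t$, with
  $\tr[\sigma Q\sigma^*D^2\gamma_n]\geq0$. Setting
  $k_n=|\ip{b}{D\gamma_n}_H|+c|\gamma_n|$, It\^o's formula gives
  $\gamma_n-R_r\gamma_n\leq\int_0^rR_sk_n\,ds$, and a Laplace transform
  in $r$ gives $N_\lambda\gamma_n\leq(I+\lambda N)^{-1}k_n$. The
  condition follows on letting $n\to\infty$, provided that
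  $\ip{b}{D\gamma_n}_H$ is bounded in $\H$ uniformly in $n$ and $t$.
  This holds, for instance, if $|b|_H\in\H$ and the $\gamma_n$ are
  uniformly Lipschitz. A bound of this kind on the drift term is also
  used in \cite{BM}, and we make no claim about the implication without
  it.
\end{rmk}

\end{document}
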